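\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{known}{Theorem}

\newcommand{\hh}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\sss}{\mathfrak s}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\down}{{\downarrow}}
\newcommand{\Pfin}{\mathcal P(\omega)/\mathrm{fin}}

\title{Base matrices exist in every regular height\\ between $\hh$ and $\cc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that $\Pfin$ has a base matrix of height $\theta$ if and only if $\hh\le\cf\theta\le\cc$. This removes the additional hypotheses from a theorem of Brendle. It also gives a negative answer to his question whether a regular cardinal between $\hh$ and $\cc$ can fail to be such a height. We further determine the heights of strict base matrices, decide for which regular heights above $\hh$ a base matrix can have a cofinal branch, and characterize the possible heights for every atomless separative partial order that has a base matrix.
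\end{abstract}

\section{Introduction}

Let $\BB$ be the set of nonzero elements of $\Pfin$. Its maximal antichains are the maximal almost disjoint (mad) families, taken modulo finite sets.\footnote{We allow finite mad families. This does not affect the possible heights, since one can put a copy of a given matrix below each member of an infinite mad family.} An antichain $B$ \emph{refines} an antichain $A$ if for every $b\in B$ there is $a\in A$ with $b\le a$. It \emph{strictly refines} $A$ if we can always take $b<a$. The distributivity number $\hh$ is the least number of maximal antichains of $\BB$ that have no common refinement, that is, no maximal antichain refining all of them. As usual, $\bb$ and $\sss$ are the bounding and splitting numbers and $\cc=2^{\aleph_0}$. The cardinal $\hh$ is regular, and $\omega_1\le\hh\le\bb,\sss\le\cc$; see \cite{Bl}.

Let $\theta$ be a limit ordinal. A \emph{refining matrix} (or distributivity matrix) of height $\theta$ is a sequence $(A_\gamma)_{\gamma<\theta}$ of maximal antichains, with no common refinement, such that $A_\delta$ refines $A_\gamma$ whenever $\gamma<\delta$. It is a \emph{base matrix} if $\bigcup_\gamma A_\gamma$ is dense. It is \emph{strict} if $A_\delta$ strictly refines $A_\gamma$ whenever $\gamma<\delta$. A \emph{cofinal branch} is a decreasing sequence $(a_\gamma)_{\gamma<\theta}$ with $a_\gamma\in A_\gamma$. These definitions make sense in any partial order. If none is mentioned, we mean $\BB$.

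\subsection*{Previous results}

Balcar, Pelant and Simon \cite{BPS} proved that there is a base matrix of height $\hh$. Fischer, Koelbing and Wohofsky \cite{FKW1} proved by forcing that there can be a refining matrix of regular height greater than $\hh$. To our knowledge, the best existence theorem so far is the following.

\begin{known}[Brendle \cite{Br}]
Let $\theta\le\cc$ be a regular cardinal. Assume that either
\begin{enumerate}
\item[\rm(A)] there is no strictly decreasing sequence of length $\theta$ in $\BB$, or
\item[\rm(B)] $\sss\le\theta$.
\end{enumerate}
Then there is a base matrix of height $\theta$.
\end{known}

As ``the main remaining problem'', Brendle asks whether it is consistent that, for some regular $\theta$ with $\hh<\theta<\cc$, there is no base matrix (or no refining matrix) of height $\theta$. He also introduces strict matrices and observes that his construction can be made strict by inserting decreasing chains. In this way he obtains strict base matrices of height $\cc$ when $\cc\le\omega_2$, and of height $\omega_2$ in the Cohen and random models.

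Two further results of Fischer, Koelbing and Wohofsky are relevant. First, every base matrix of regular height greater than $\hh$ has maximal branches that are not cofinal \cite{FKW2}. Second, for every regular $\theta\in[\hh,\cc]$, forcing with $\BB$ adds a new function on $\theta$ all of whose proper initial segments are in the ground model \cite{FKW3}. Such a function gives a refining matrix in the Boolean completion of $\Pfin$, but the members of that matrix need not be represented by subsets of $\omega$.

\subsection*{New results}

All our results are theorems of ZFC. The first shows that (A) and (B) can be replaced by the necessary condition $\hh\le\theta$. Thus the answer to Brendle's question is negative.

\begin{mainthm}\label{A}
For a limit ordinal $\theta$ the following are equivalent.
\begin{enumerate}
\item[\rm(1)] There is a base matrix of height $\theta$.
\item[\rm(2)] There is a refining matrix of height $\theta$.
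\item[\rm(3)] $\hh\le\cf\theta\le\cc$.
\end{enumerate}
If these hold, then for every base matrix of height $\hh$ there is a base matrix of height $\theta$ with exactly the same members.
\end{mainthm}

Let $\sigma$ be the least ordinal that is not the length of a strictly decreasing sequence in $\BB$. It is a regular cardinal with $\bb^+\le\sigma\le\cc^+$ (Lemma~\ref{sigma}). A strict matrix has height at most $\sigma$. This turns out to be the only further restriction.

\begin{mainthm}\label{B}
For a limit ordinal $\theta$ the following are equivalent.
\begin{enumerate}
\item[\rm(1)] There is a strict base matrix of height $\theta$.
\item[\rm(2)] There is a strict refining matrix of height $\theta$.
\item[\rm(3)] $\hh\le\cf\theta\le\cc$ and $\theta\le\sigma$.
\end{enumerate}
If these hold, the strict base matrix $(A_\gamma)_{\gamma<\theta}$ can be chosen so that every member of $A_\gamma$ has $\cc$ members of $A_{\gamma+1}$ below it, and so that it refines, level by level, any given refining matrix of height $\theta$.
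\end{mainthm}

In particular, there is a strict base matrix of every regular height $\theta$ with $\hh\le\theta\le\min(\bb^+,\cc)$. So there is always one of height $\bb$. Even this case is not covered by Brendle's theorem: Dow and Shelah \cite{DS} proved that $\hh<\bb<\sss$ is consistent, and in that situation $\theta=\bb$ satisfies neither (A) nor (B).

A \emph{tower} is a strictly decreasing sequence in $\BB$ with no lower bound in $\BB$. The next theorem complements the result of \cite{FKW2}.

\begin{mainthm}\label{C}
Let $\theta$ be a regular cardinal with $\hh<\theta\le\cc$.
\begin{enumerate}
\item[\rm(1)] There is a base matrix of height $\theta$ with no cofinal branch. If $\theta\le\sigma$, it can be chosen strict.
\item[\rm(2)] There is a base matrix of height $\theta$ with at least one cofinal branch if and only if there is a tower of length $\theta$. In fact, every tower of length $\theta$ is the unique cofinal branch of some strict base matrix.
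\end{enumerate}
\end{mainthm}

Forcing with $\BB$ collapses $\cc$ to $\hh$ \cite{BPS}. Our last theorem shows that, in general, the heights of base matrices are determined by the cofinalities in the generic extension.

\begin{mainthm}\label{D}
Let $\PP$ be an atomless separative partial order with a base matrix of height $\kappa$, and let $\theta$ be a limit ordinal.
\begin{enumerate}
\item[\rm(1)] $\PP$ has a base matrix of height $\theta$ if and only if every condition forces $\cf\check\theta=\cf\check\kappa$.
\item[\rm(2)] $\PP$ has a refining matrix of height $\theta$ if and only if some condition forces $\cf\check\theta=\cf\check\kappa$.
\item[\rm(3)] If $\theta$ is a cardinal, then $\PP$ has a strict base matrix of height $\theta$ if and only if every condition forces $\cf\check\theta=\cf\check\kappa$ and below every condition there are strictly decreasing sequences of all lengths less than $\theta$.
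\end{enumerate}
\end{mainthm}

We use two ideas from \cite{Br}: one set may occupy a whole interval of levels, and for strictness it may be replaced by a decreasing chain. Brendle adds one set at a time in a recursion of length $\cc$, and needs (A) or (B) to keep that recursion going. We instead assign intervals to the nodes of a tree of height $\hh$. A node has fewer than $\hh\le\cf\theta$ predecessors, so their intervals never exhaust $\theta$. Apart from the standard facts recalled above, the only result that our proofs of Theorems \ref{A}--\ref{C} quote is the existence of a base matrix of height $\hh$.

\section{Preliminaries}

Throughout, $\PP$ is a partial order that is \emph{atomless} (every condition has two incompatible extensions) and \emph{separative} (if $p\not\le q$, then some $r\le p$ is incompatible with $q$). We write $p\perp q$ for incompatibility, and put
\[
\PP_p=\{q\in\PP:q\le p\},\qquad \down A=\{q\in\PP: q\le a\text{ for some }a\in A\}.
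\]
A set $D$ is \emph{open} if $D=\down D$. Each $\PP_p$ is again atomless and separative, and $\BB_p\cong\BB$ for all $p\in\BB$. If $A$ is a maximal antichain, then $\down A$ is dense and open. Every dense set contains a maximal antichain. In $\BB$, an intersection of fewer than $\hh$ dense open sets is dense.

A \emph{refining sequence} is a sequence of maximal antichains each of which refines the earlier ones.

\begin{lemma}\label{basic}
Let $(H_i)_{i<\kappa}$ be a refining sequence in $\PP$, and let $T=\bigcup_iH_i$.
\begin{enumerate}
\item[\rm(a)] If $j\le i$, and $s\in H_j$ and $t\in H_i$ are compatible, then $t\le s$.
\item[\rm(b)] If $t\in H_i$, then $\{s\in T:s>t\}$ is well-ordered by $>$ in order type at most $i$.
\item[\rm(c)] If $T$ is dense, then $\bigcap_i\down H_i=\emptyset$. In particular, $(H_i)_{i<\kappa}$ is then a base matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
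(a) The member of $H_j$ above $t$ is compatible with $s$, so it equals $s$.

(b) For $j<i$ let $t_j$ be the member of $H_j$ above $t$. By (a), the sequence $(t_j)_{j<i}$ is decreasing and contains every $s\in T$ with $s>t$.

(c) Given $p$, choose $i$ and $t\in H_i$ with $t<p$. Since $H_i$ is an antichain, $p\notin\down H_i$.
\end{proof}

A \emph{filtration} of length $\theta$ is a $\subseteq$-decreasing sequence $(D_\gamma)_{\gamma<\theta}$ of dense open sets with empty intersection. By Lemma~\ref{basic}(c), a base matrix $(A_\gamma)_{\gamma<\theta}$ gives a filtration $(\down A_\gamma)_{\gamma<\theta}$.

The next lemma is folklore.

\begin{lemma}\label{sigma}
The ordinal $\sigma$ is a regular cardinal, and $\bb^+\le\sigma\le\cc^+$.
\end{lemma}

\begin{proof}
In this proof, ``chain'' means strictly decreasing sequence in $\BB$. Clearly $\sigma\le\cc^+$. Let $(f_\alpha)_{\alpha<\bb}$ be $<^*$-increasing in $\omega^\omega$. The sets $\{(n,m):m\ge f_\alpha(n)\}$ strictly decrease modulo finite subsets of $\omega\times\omega$. Hence $\sigma>\bb$.

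Let $\alpha<\sigma$. Fix $z\in\BB$ with $z\ne1$ and a chain $(y_\beta)_{\beta<\alpha}$ below the complement of $z$. The elements $z\vee y_\beta$, followed by $z$, form a chain of length $\alpha+1$. So $\sigma$ is a limit ordinal.

Suppose that $\nu=\cf\sigma<\sigma$, and let $(\alpha_j)_{j<\nu}$ be cofinal in $\sigma$. Choose a chain $(x_j)_{j<\nu}$ and, for each $j$, a chain $(y_{j,\beta})_{\beta<\alpha_j}$ below $x_j-x_{j+1}$. The elements $x_{j+1}\vee y_{j,\beta}$, with the pairs $(j,\beta)$ ordered lexicographically, form a chain of length $\sum_j\alpha_j\ge\sigma$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

The implication (1)$\Rightarrow$(2) is trivial.

\medskip\noindent
(2)$\Rightarrow$(3). This direction is well known. Let $(A_\gamma)_{\gamma<\theta}$ be a refining matrix. A cofinal set of its levels has no common refinement, so $\cf\theta\ge\hh$. Suppose that $\cf\theta>\cc$. There are at most $\cc$ sets of the form $\{\gamma:p\in A_\gamma\}$ with $p\in\BB$, so some $\delta<\theta$ lies strictly above all the bounded ones. Then every member of $A_\delta$ belongs to cofinally many levels. Hence $A_\delta$ is a common refinement, a contradiction.

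\medskip\noindent
(3)$\Rightarrow$(1). Let $(H_i)_{i<\hh}$ be any base matrix of height $\hh$; one exists by \cite{BPS}. Put $T=\bigcup_iH_i$. Below every $p\in\BB$ there is an antichain of size $\cc$. Since $T$ is dense, there are $\cc$ members of $T$ below $p$.

Fix a cofinal set $K\subseteq\theta$ with $|K|\le\cc$, and enumerate $\BB\times K$ as $\{(p_\alpha,\gamma_\alpha):\alpha<\cc\}$. Recursively choose pairwise distinct $t_\alpha\in T$ with $t_\alpha\le p_\alpha$. Define $\ell:T\to\theta$ by $\ell(t_\alpha)=\gamma_\alpha$, and $\ell(t)=0$ for all other $t$. Then
\begin{equation}\label{label}
\{t\in T:\ell(t)\ge\gamma\}\text{ is dense in $\BB$ for every }\gamma<\theta.
\end{equation}

By recursion on the well-founded order $(T,>)$, define
\[
\eta(t)=\sup\{\xi(s)+1:s\in T,\ s>t\},\qquad \xi(t)=\max\{\eta(t),\ell(t)\},
\]
where $\sup\emptyset=0$. By Lemma~\ref{basic}(b), the supremum has fewer than $\hh\le\cf\theta$ terms. So, by induction, $\eta(t)\le\xi(t)<\theta$. For $\gamma<\theta$ put
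\[
A_\gamma=\{t\in T:\eta(t)\le\gamma\le\xi(t)\}.
\]
Thus $t\in A_\gamma$ if and only if $\xi(t)\ge\gamma$ and $\xi(s)<\gamma$ for all $s>t$ in $T$. If $\xi(t)\ge\gamma$, then by Lemma~\ref{basic}(b) there is a largest $s\ge t$ in $T$ with $\xi(s)\ge\gamma$, and this $s$ is in $A_\gamma$. Hence
\begin{equation}\label{cover}
\text{every $t\in T$ with $\xi(t)\ge\gamma$ lies below a member of $A_\gamma$.}
\end{equation}

Distinct compatible members of $T$ are comparable, and $s>t$ implies $\xi(s)<\eta(t)$. So $A_\gamma$ is an antichain. It is maximal by \eqref{label} and \eqref{cover}. If $\gamma<\delta$, then $A_\delta$ refines $A_\gamma$ by \eqref{cover}. Finally, $t\in A_{\xi(t)}$ for all $t\in T$, so $\bigcup_\gamma A_\gamma=T$. By Lemma~\ref{basic}(c), $(A_\gamma)_{\gamma<\theta}$ is a base matrix, and it has the same members as $(H_i)_{i<\hh}$. \qed

\section{Strict matrices}

In the matrix just constructed, a node $t$ is repeated on the levels from $\eta(t)$ to $\xi(t)$. To make the matrix strict, we replace this constant sequence by a strictly decreasing one. The parts of $t$ that drop out of the sequence must then be covered by new nodes, which carry sequences of their own. We show that for $\BB$ all levels become maximal after $\hh$ rounds of this process. We state the construction for general $\PP$, since we need it again for Theorem~\ref{D}.

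\begin{proposition}\label{strict}
Let $\mu$ be an infinite regular cardinal and $\theta$ a limit ordinal with $\cf\theta\ge\mu$. Assume:
\begin{enumerate}
\item[\rm(a)] every intersection of fewer than $\mu$ dense open subsets of $\PP$ is dense;
\item[\rm(b)] $\PP$ has a base matrix $(H_i)_{i<\mu}$;
\item[\rm(c)] $(D_\gamma)_{\gamma<\theta}$ is a filtration of $\PP$;
\item[\rm(d)] below every condition there are strictly decreasing sequences of all lengths less than $\theta$.
\end{enumerate}
Then $\PP$ has a strict base matrix $(A_\gamma)_{\gamma<\theta}$ with $A_\gamma\subseteq D_\gamma$ for all $\gamma$. If $\cf\theta>\mu$, this matrix has no cofinal branch.
\end{proposition}

\begin{proof}
For $p\in\PP$ let $\ell(p)$ be the least $\gamma<\theta$ with $p\notin D_\gamma$. Thus $p\in D_\gamma$ if and only if $\ell(p)>\gamma$.

\medskip\noindent\emph{The recursion.}
We construct maximal antichains $T_i$ for $i<\mu$ such that $T_i$ strictly refines $T_j$ for $j<i$. In particular the sets $T_i$ are pairwise disjoint. We call their members \emph{nodes}. If $u\in\down T_j$, we write $u_j$ for the member of $T_j$ above $u$. To each node $t$ we attach
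\begin{itemize}
\item an interval of ordinals $I_t=[\eta(t),\xi(t)]$, where $\eta(t)\le\xi(t)<\theta$;
\item a strictly decreasing sequence $(c_t(\gamma))_{\gamma\in I_t}$ in $\PP$ with $c_t(\eta(t))=t$.
\end{itemize}
Say that a condition $u$ \emph{leaves $t$ at $\beta$} if $\eta(t)<\beta\le\xi(t)+1$ and
\[
u<c_t(\gamma)\ \text{ for }\eta(t)\le\gamma<\beta,
\qquad
u\perp c_t(\gamma)\ \text{ for }\beta\le\gamma\le\xi(t).
\]
In that case $u<t$, the ordinal $\beta$ is determined by $u$ and $t$, and every extension of $u$ also leaves $t$ at $\beta$.

The conditions that leave $t$ are dense below $t$. Indeed, let $p\le t$. If $p\le c_t(\gamma)$ for all $\gamma\in I_t$, then any $u<p$ leaves $t$ at $\xi(t)+1$. Otherwise let $\beta\in I_t$ be least with $p\not\le c_t(\beta)$, so $\beta>\eta(t)$. Since $\PP$ is separative and atomless, there is $u<p$ with $u\perp c_t(\beta)$. This $u$ leaves $t$ at $\beta$.

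At stage $i<\mu$ we first choose a maximal antichain $S_i$ refining $H_i$, and a function $e_i:S_i\to\theta$.
\begin{itemize}
\item If $i=0$, let $S_0=H_0$ and let $e_0$ be constantly $0$.
\item If $i=j+1$, the conditions that leave some member of $T_j$ form a dense open set. Let $S_i$ be a maximal antichain contained in the intersection of this set with $\down H_i$. Let $e_i(u)$ be the ordinal at which $u$ leaves $u_j$. It is less than $\theta$ because $\theta$ is a limit ordinal.
\item If $i$ is a limit ordinal, use (a) to choose a maximal antichain $S_i$ refining $H_i$ and all $T_j$ with $j<i$. Let $e_i(u)=\sup_{j<i}\eta(u_j)$. This is less than $\theta$ because $i<\mu\le\cf\theta$.
\end{itemize}
In each case $S_i$ strictly refines every $T_j$ with $j<i$. At limit stages this holds because $u\le u_{j+1}<u_j$.

For $u\in S_i$ put $m_i(u)=\max\{e_i(u),\ell(u)\}$, and choose a maximal antichain of $\PP_u$ contained in $D_{m_i(u)}$. Let $T_i$ be the union of these antichains. For $t\in T_i$ below $u\in S_i$ put
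\[
\eta(t)=e_i(u),\qquad \xi(t)=m_i(u).
\]
The order type of $I_t$ is at most $\xi(t)+1<\theta$. By (d), there is a strictly decreasing sequence below $t$ indexed by $I_t$. Replace its first term by $t$, and call the result $c_t$. This completes the recursion.

\medskip\noindent\emph{Properties of the nodes.}
Let $t\in T_i$, so that $t_j$ is defined for $j\le i$ and $t_i=t$. By construction:
\begin{enumerate}
\item[(P1)] The sequence $(\eta(t_j))_{j\le i}$ starts at $0$, and is strictly increasing and continuous.
\item[(P2)] For $j<i$, the node $t_{j+1}$ leaves $t_j$ at $\eta(t_{j+1})$.
\item[(P3)] $t\in D_{\xi(t)}$.
\end{enumerate}
We also have:
\begin{enumerate}
\item[(P4)] For all $p\in\PP$ and $\gamma<\theta$ there is a node $t\le p$ with $\xi(t)>\gamma$.
\end{enumerate}
To see this, choose $q\le p$ in $D_\gamma$, and then $i<\mu$ and $h\in H_i$ with $h\le q$. Some $u\in S_i$ is compatible with $h$. Since $S_i$ refines $H_i$, we have $u\le h$. So $u\in D_\gamma$ and $m_i(u)\ge\ell(u)>\gamma$. Any $t\in T_i$ below $u$ is as required.

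Now define
\[
A_\gamma=\{c_t(\gamma):t\text{ is a node and }\gamma\in I_t\}\qquad(\gamma<\theta).
\]
By (P3), $A_\gamma\subseteq D_\gamma$.

\medskip\noindent\emph{Each $A_\gamma$ is an antichain.}
Let $s\ne t$ be nodes with $\gamma\in I_s\cap I_t$. If $s\perp t$, then $c_s(\gamma)\perp c_t(\gamma)$. Otherwise, by Lemma~\ref{basic}(a) and symmetry, we may assume that $t\in T_i$ and $s=t_j$ for some $j<i$. By (P1),
\[
\eta(t_{j+1})\le\eta(t)\le\gamma\le\xi(s).
\]
So (P2) gives $t_{j+1}\perp c_s(\gamma)$. Since $c_t(\gamma)\le t\le t_{j+1}$, we again have $c_s(\gamma)\perp c_t(\gamma)$.

\medskip\noindent\emph{If $\gamma<\delta$, then $A_\delta$ strictly refines $A_\gamma$.}
Consider $c_t(\delta)\in A_\delta$, where $t\in T_i$. If $\gamma\ge\eta(t)$, then $c_t(\delta)<c_t(\gamma)\in A_\gamma$. If $\gamma<\eta(t)$, consider the least $k\le i$ with $\eta(t_k)>\gamma$. By (P1), $k$ is a successor ordinal $j+1$, and
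\[
\eta(t_j)\le\gamma<\eta(t_{j+1}).
\]
By (P2), $\gamma\in I_{t_j}$ and $c_t(\delta)\le t_{j+1}<c_{t_j}(\gamma)\in A_\gamma$.

\medskip\noindent\emph{The union is dense and each $A_\gamma$ is maximal.}
Given $p$ and $\gamma$, take $t$ as in (P4) and let $a=c_t(\xi(t))$. Then $a\le p$ and $a\in A_{\xi(t)}$, which proves density. By the previous paragraph, $a$ lies below a member of $A_\gamma$. That member is compatible with $p$, which proves maximality. By Lemma~\ref{basic}(c), $(A_\gamma)_{\gamma<\theta}$ is a strict base matrix.

\medskip\noindent\emph{Branches.}
Suppose that $(a_\gamma)_{\gamma<\theta}$ is a cofinal branch. For each $\gamma$ choose a node $t^\gamma$ with $\gamma\in I_{t^\gamma}$ and $a_\gamma=c_{t^\gamma}(\gamma)$. These nodes are pairwise compatible, so each $T_i$ contains at most one of them. Thus $\theta$ is covered by at most $\mu$ bounded intervals, and $\cf\theta\le\mu$.
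\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication (1)$\Rightarrow$(2) is trivial. Assume (2). Theorem~\ref{A} gives $\hh\le\cf\theta\le\cc$. For $\alpha<\theta$, a member of level $\alpha$ and its predecessors form a strictly decreasing sequence of length $\alpha+1$. Hence $\theta\le\sigma$, and (3) holds.

Assume (3). By Theorem~\ref{A}, $\BB$ has a filtration $(D_\gamma)_{\gamma<\theta}$. If a refining matrix $(B_\gamma)_{\gamma<\theta}$ is given, replace $D_\gamma$ by $D_\gamma\cap\down B_\gamma$. Proposition~\ref{strict} with $\mu=\hh$ now gives (1), with a matrix that refines the given one.

To obtain $\cc$-branching as well, let $\theta'=\omega\cdot\theta$ (ordinal product). Then $\cf\theta'=\cf\theta$. Also $\theta'\le\omega\cdot\sigma=\sigma$, since $\sigma$ is an uncountable cardinal. Put $D'_{\omega\cdot\gamma+n}=D_\gamma$ for $\gamma<\theta$ and $n<\omega$. Proposition~\ref{strict} gives a strict base matrix $(A'_\beta)_{\beta<\theta'}$ with $A'_\beta\subseteq D'_\beta$. Let $A_\gamma=A'_{\omega\cdot\gamma}$. By maximality and Lemma~\ref{basic}(a), below each member of $A'_\beta$ there are members of all later levels. So $(A_\gamma)_{\gamma<\theta}$ is a strict base matrix, and $A_\gamma\subseteq D_\gamma$.

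Each $a\in A'_\beta$ has at least two members of $A'_{\beta+1}$ below it. Indeed, there is one, say $b<a$, and any member of $A'_{\beta+1}$ compatible with $a-b$ is another. Given $a\in A_\gamma$, we can therefore choose $a_s\in A'_{\omega\cdot\gamma+|s|}$ for $s\in2^{<\omega}$ such that $a_\emptyset=a$, and $a_{s0},a_{s1}$ are incompatible extensions of $a_s$. For $f\in2^\omega$, the countable decreasing sequence $(a_{f\restriction n})_{n<\omega}$ has a lower bound in $\BB$. Choose $a_f\in A'_{\omega\cdot\gamma+\omega}=A_{\gamma+1}$ compatible with this lower bound. By Lemma~\ref{basic}(a), $a_f\le a_{f\restriction n}$ for all $n$. So the $a_f$ are $\cc$ distinct members of $A_{\gamma+1}$ below $a$.
\end{proof}

\section{Cofinal branches}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Consider the matrix of Section~\ref{secA}. A cofinal branch would contain at most one member of each $H_i$, so it would have at most $\hh$ distinct members. Each of them occurs on a bounded set of levels. This is impossible, as $\theta>\hh$ is regular. If $\theta\le\sigma$, then Proposition~\ref{strict}, applied with $\mu=\hh$ to the filtration given by this matrix, yields a strict example.

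(2) By Lemma~\ref{basic}(c), a cofinal branch of a base matrix has no lower bound. In particular, it is not eventually constant. Since $\theta$ is regular, deleting repetitions leaves a tower of length $\theta$.

Conversely, let $(x_\gamma)_{\gamma<\theta}$ be a tower. Then $\theta<\sigma$. Let $W$ be the set of all $u\in\BB$ for which there is $\beta(u)<\theta$ with
\[
u<x_\gamma\ \text{ for }\gamma<\beta(u),\qquad u\perp x_\gamma\ \text{ for }\beta(u)\le\gamma<\theta.
\]
The set $W$ is dense: given $p$, take the least $\beta$ with $p\not\le x_\beta$, and any $u\in\BB$ with $u<p-x_\beta$. Fix a maximal antichain $S\subseteq W$.

For $u\in S$, the interval $[\beta(u),\theta)$ has order type $\theta$. By (1), there is a strict base matrix $(A^u_\gamma)_{\beta(u)\le\gamma<\theta}$ of $\BB_u$ with no cofinal branch. Put
\[
A_\gamma=\{x_\gamma\}\cup\bigcup\{A^u_\gamma:u\in S,\ \beta(u)\le\gamma\}.
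\]
This is an antichain. It is maximal, because for each $u\in S$ either $u<x_\gamma$ or $A^u_\gamma$ is a maximal antichain of $\BB_u$. Let $\gamma<\delta$. Then $x_\delta<x_\gamma$. A member of $A^u_\delta$ lies strictly below a member of $A^u_\gamma$ if $\beta(u)\le\gamma$, and strictly below $x_\gamma$ otherwise. So $A_\delta$ strictly refines $A_\gamma$. The union of the levels is dense below each $u\in S$, hence dense. Thus we have a strict base matrix with the given tower as a cofinal branch.

Suppose that $(a_\gamma)_{\gamma<\theta}$ is another cofinal branch. Then $a_\gamma\in A^u_\gamma$ for some $u\in S$ and some $\gamma\ge\beta(u)$. For $\delta\ge\gamma$ we have $a_\delta\le u$, and so $a_\delta\in A^u_\delta$. Together with the predecessors of $a_\gamma$, these elements form a cofinal branch of the matrix chosen for $\BB_u$, a contradiction.
\end{proof}

\section{Arbitrary partial orders}

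\begin{lemma}\label{filt}
If $\PP$ has a base matrix of some height and a filtration $(D_\gamma)_{\gamma<\theta}$, then $\PP$ has a base matrix of height $\theta$.
\end{lemma}

\begin{proof}
Let $T$ be the union of the given base matrix, and let $A_\gamma$ be the set of maximal elements of $T\cap D_\gamma$. By Lemma~\ref{basic}(a), $A_\gamma$ is an antichain. By Lemma~\ref{basic}(b), every element of the dense set $T\cap D_\gamma$ lies below a member of $A_\gamma$. Hence $A_\gamma$ is maximal, and $A_\delta$ refines $A_\gamma$ for $\gamma<\delta$.

Given $t\in T$, choose $\gamma$ with $t\notin D_\gamma$, and then $a\in A_\gamma$ compatible with $t$. The conditions $a$ and $t$ are comparable. Since $D_\gamma$ is open, $t\le a$ is impossible, so $a<t$. Thus $\bigcup_\gamma A_\gamma$ is dense, and Lemma~\ref{basic}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $(H_i)_{i<\kappa}$ be a base matrix of $\PP$, with union $T$. For a generic filter $G$, let $h_i$ be the member of $H_i\cap G$. The sequence $(h_i)_{i<\kappa}$ is decreasing. Since $T$ is dense, every member of $G$ lies above some $h_i$.

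\medskip\noindent\emph{Necessity in (1) and (2).}
Let $(A_\gamma)_{\gamma<\theta}$ be a refining matrix, and put $N=\bigcap_\gamma\down A_\gamma$. This open set is not dense, so some condition forces $G\cap N=\emptyset$. For a base matrix we have $N=\emptyset$, so every condition forces this.

Suppose that $G\cap N=\emptyset$, and work in $V[G]$. Let $a_\gamma$ be the member of $A_\gamma\cap G$, and put $f(\gamma)=\min\{i:h_i\le a_\gamma\}$. The map $f:\theta\to\kappa$ is nondecreasing. It is cofinal, since an upper bound $i<\kappa$ for its range would give $h_i\in G\cap N$. Two limit ordinals linked by a nondecreasing cofinal map have the same cofinality. So $\cf\theta=\cf\kappa$ in $V[G]$.

\medskip\noindent\emph{Sufficiency in (1) and (2).}
We show the following for every limit ordinal $\lambda$.
\begin{equation}\label{local}
\text{If $p\in T$ forces $\cf\check\lambda=\cf\check\kappa$, then $\PP_p$ has a base matrix of height $\lambda$.}
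\end{equation}
Choose a name $\dot g$ that $p$ forces to be a nondecreasing cofinal map from $\lambda$ to $\kappa$. For $\gamma<\lambda$ let
\[
D_\gamma=\{q\le p:\text{ for some }i<\kappa,\ q\in\down H_i\text{ and }q\Vdash\dot g(\gamma)\le i\}.
\]
These sets are open and decrease with $\gamma$. Each is dense in $\PP_p$: first decide the value $i$ of $\dot g(\gamma)$, and then extend into $\down H_i$. Suppose that $q$ belongs to all $D_\gamma$. By Lemma~\ref{basic}(c), there is $j<\kappa$ with $q\notin\down H_j$. Every $i$ with $q\in\down H_i$ is then less than $j$, so $q$ forces that $\dot g$ is bounded by $j$. This is a contradiction. Hence $(D_\gamma)_{\gamma<\lambda}$ is a filtration of $\PP_p$. If $p\in H_k$, then the sets $H_i\cap\PP_p$ for $k\le i<\kappa$ form a base matrix of $\PP_p$. Now \eqref{local} follows from Lemma~\ref{filt}.

For (1), apply \eqref{local} with $\lambda=\theta$ to every $p\in H_0$, and take the union of the resulting matrices level by level. For (2), choose $k$ and $p\in H_k$ such that $p$ forces $\cf\check\theta=\cf\check\kappa$. Take a base matrix of $\PP_p$ of height $\theta$, and add $H_k\setminus\{p\}$ to each level. This is a refining sequence in $\PP$. By Lemma~\ref{basic}(c), no $q\le p$ lies below a member of every level, so there is no common refinement.

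\medskip\noindent\emph{Part (3).}
Let $(A_\gamma)_{\gamma<\theta}$ be a strict base matrix. The statement about cofinalities follows from (1). Given $p\in\PP$ and $\alpha<\theta$, choose $\gamma$ and $a\in A_\gamma$ with $a\le p$. Since $\theta$ is a cardinal, $\gamma+\alpha<\theta$. Take a member of $A_{\gamma+\alpha}$ below $a$. Together with its predecessors on the levels from $\gamma$ on, it forms a strictly decreasing sequence of length $\alpha+1$ below $p$.

Conversely, assume the two conditions in (3). Choose a maximal antichain $S\subseteq T$ of conditions that decide $\cf\check\kappa$. It suffices to find a strict base matrix of height $\theta$ in $\PP_p$ for each $p\in S$, since we can then take unions level by level.

Let $p\in S$ force $\cf\check\kappa=\check\mu$. Then $p$ forces that $\mu$ is regular and equal to $\cf\check\theta$. So in the ground model $\mu$ is regular and $\mu\le\cf\theta$. By \eqref{local}, $\PP_p$ has base matrices of heights $\mu$ and $\theta$. This gives hypotheses (b) and (c) of Proposition~\ref{strict} for $\PP_p$, and (d) is assumed.

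For (a), let $\nu<\mu$, and let $E_\zeta$ for $\zeta<\nu$ be dense open subsets of $\PP_p$. Let $G$ be generic with $p\in G$. Each $E_\zeta$ contains $h_i$ for all sufficiently large $i<\kappa$. Since $\cf\kappa=\mu>\nu$ in $V[G]$, some $h_i$ belongs to all $E_\zeta$. So $p$ forces that $G$ meets the open set $\bigcap_\zeta E_\zeta$, and this set is therefore dense in $\PP_p$. Proposition~\ref{strict} completes the proof.
\end{proof}

We end with an application to larger quotients.

\begin{corollary}
If $\PP$ forces that the ground model cardinal $|\PP|$ is countable, then $\PP$ has a base matrix of every infinite regular height $\theta\le|\PP|$.
\end{corollary}

\begin{proof}
Let $(\dot p_n)_{n<\omega}$ name an enumeration of the generic filter. Choose a refining sequence $(H_n)_{n<\omega}$ such that every member of $H_n$ decides $\dot p_n$. Given $p$, there are $q\le p$ and $n$ with $q\Vdash\dot p_n=\check p$. Any $h\in H_n$ compatible with $q$ also forces $\dot p_n=\check p$. So $h$ forces $p$ into the generic filter, and $h\le p$ by separativity. Thus $(H_n)_{n<\omega}$ is a base matrix. Now apply Theorem~\ref{D}(1) with $\kappa=\omega$.
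\end{proof}

Let $\lambda$ be regular and uncountable with $2^\lambda=\lambda^+$. Balcar and Vop\v enka \cite{BV} proved that forcing with $\mathcal P(\lambda)/[\lambda]^{<\lambda}$ then collapses $2^\lambda$ to $\omega$. So this algebra has base matrices of all infinite regular heights up to $2^\lambda$. Base trees of various heights for these algebras were obtained earlier, in particular models and from towers, by Galgon \cite{Ga}.

\end{document}
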